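# All-order evolution of subleading jet functions and the Pauli form factor in the small-mass limit in QED and QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the first mass correction to the massive fermion form factor, which determines the Pauli form factor $F_2$ at next-to-leading power. Its factorization into bare jet functions was recently verified to two loops in QED. We renormalize this factorization formula, extend it to QCD and resum it. Exact relations among the jet functions leave a single scalar function at this power, and we derive its evolution equation. The ratio $F_2/F_1$ then has at most $n$ mass logarithms at $n$ loops, and we obtain the terms $\alpha^n\ln^n(Q^2/m^2)$ for all $n$. The series sums in closed form in planar QCD, and we determine its radius of convergence in QED. It reproduces the known two- and three-loop results, and we give the four-loop term explicitly.

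## 1 Introduction

Amplitudes with energetic fermions of mass $m$ can be expanded in $\lambda=m/Q$, where $Q$ is the hard scale:

$$\mathcal M=\mathcal M_{\rm LP}+\mathcal M_{\sqrt{\rm N}{\rm LP}}+\mathcal M_{\rm NLP}+\mathcal O(\lambda^3).\tag{1.1}$$

Each term contains large logarithms $L=\ln(Q^2/m^2)$. At leading power (LP) their factorization and resummation are well understood [1]. For the next two terms, a factorization formula in QED was obtained by power counting in ref. [2]. Van Bijleveld, Laenen, Marinissen, Vernazza and Wang [3] defined its jet functions as operator matrix elements and verified it to two loops against the region analysis of ref. [4] (see also ref. [5]). Their result is abelian, unrenormalized and of fixed order. They left open the evolution equations, as well as the momentum-fraction dependence of the jet functions beyond one loop.

In this paper we address these questions for the $\mathcal O(\lambda)$ term of the vector form factor. This term fixes $F_2$ at order $m^2/Q^2$, that is, at next-to-leading power (NLP). At fixed order $F_2$ is known to three loops [6–9]. To all orders it is known in the large-$\beta_0$ limit [10] and in the double-logarithmic approximation [11,12], where $F_2/F_1$ keeps its one-loop value. To our knowledge the higher logarithms of this ratio have not been resummed.

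Our main result is

$$\frac{F_2}{F_1}=\frac{4m^2}{Q^2}\left[1-e^{-3C_Ft}-4C_F\int_0^t dt'\,e^{-3C_F(t-t')}\int_0^1dx\,\big(e^{-t'\mathcal H}x\big)\right],\qquad t=\frac1{\beta_0}\ln\frac{\alpha(m)}{\alpha(Q)},\tag{1.2}$$

where $\mathcal H$ is the integral operator in eq. (3.7). This formula contains all terms $\alpha^nL^n$, for any gauge group.

The derivation takes as input the all-order separation into hard, jet and soft factors, together with the endpoint behaviour described in sec. 2.3. Both rest on power counting, as in refs. [2,13], and we do not claim a proof of them beyond that standard. The remaining steps are explicit calculations. We do not resum the $\mathcal O(\lambda^2)$ term of $F_1$.

Several tools come from earlier work. Equation-of-motion relations of the type we use are familiar from higher-twist distribution amplitudes [14]. The kernel $\mathcal H$ belongs to the known family of quark-gluon kernels [13,15,16], and its first moment governs the scale dependence of the NLP coefficient of ref. [17]. We rederive it with the light-front method of ref. [18]. The new elements are the coupled system formed with the mass, its solution, and the exact reduction of the jet functions of ref. [3].

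Sec. 2 sets up the factorization formula and the exact relations. In sec. 3 we derive the evolution equation, and in sec. 4 we solve it. Sec. 5 compares with two- and three-loop results, and sec. 6 concludes. App. A treats the endpoints and app. B lists the four-loop integrals.

## 2 Factorization in the small-mass limit

### 2.1 Form factors

We consider $\gamma^*\to f(p_1)\bar f(p_2)$ with $s=(p_1+p_2)^2=-Q^2$ in $d=4-2\epsilon$ dimensions. The pole, bare and $\overline{\rm MS}$ masses are $m$, $m_0$ and $\bar m(\mu)$. We write $a=g^2/16\pi^2$ and $\beta_0=\frac{11}3C_A-\frac43T_Fn_f$, where $n_f$ includes the massive flavour. QED corresponds to $C_F=T_F=1$ and $C_A=0$.

With the overall charge removed, the Gordon identity brings the amplitude to the form

$$V^\mu=\bar u(p_1)\left[G_M\,\gamma_\perp^\mu+G_E\,\frac{2m\,(p_1-p_2)^\mu}{4m^2-s}\right]v(p_2),\tag{2.1}$$

where $G_M=F_1+F_2$ and $G_E=F_1+\frac{s}{4m^2}F_2$. The first term starts at LP, and the second is the $\mathcal O(\lambda)$ helicity-flip amplitude. It is convenient to study their ratio:

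$$R=\frac{G_E}{G_M},\qquad \frac{F_2}{F_1}=\frac{4m^2}{Q^2}(1-R)+\mathcal O(\lambda^4).\tag{2.2}$$

### 2.2 Jet functions and exact relations

Following ref. [3] we take light-like vectors with $n\cdot\bar n=1$. The large momentum components are $\hat p_1=p_1^+n$ and $\hat p_2=p_2^-\bar n$, and $\hat s=2\hat p_1\cdot\hat p_2$. With the projector $P=\slashed{\bar n}\slashed n/2$ we define $\bar u_n=\bar uP$ and $v_{\bar n}=Pv$. The Dirac equation gives $\bar u=\bar u_n(1+m\slashed{\bar n}/2p_1^+)$.

Let $W$ be the Wilson line along $\bar n$, and set $\bar\Psi=\bar\psi W$ and $\mathcal A^\rho=W^\dagger(iD^\rho W)$. The jet functions of ref. [3], normalized per unit momentum fraction $x$, are

$$J_f=\langle p_1|\bar\Psi(0)|0\rangle,\qquad J_{f\gamma}^\rho(x)=p_1^+\!\int\frac{d\xi}{2\pi}\,e^{-ixp_1^+\xi}\langle p_1|\bar\Psi(0)\mathcal A^\rho(\xi\bar n)|0\rangle.\tag{2.3}$$

These definitions also apply in QCD, where $\mathcal A$ is a colour matrix. The function $J_{f\partial\gamma}^{\rho\sigma}$ has an extra factor of the transverse boson momentum, and $J_{f\gamma\gamma}$ has two boson fields.

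Lorentz invariance and invariance under rescalings of $\bar n$ imply, to all orders,

$$J_f=\bar u\left(Z+Y\frac{m\slashed{\bar n}}{p_1^+}\right),\qquad J_{f\gamma\perp}^\rho(x)\,P=-\frac{m\,\phi(x)}{d-2}\,\bar u_n\gamma_\perp^\rho.\tag{2.4}$$

The fields obey $\bar\Psi(-i\overleftarrow{\slashed\partial}+\slashed{\mathcal A}-m_0)=0$. The matrix element of this equation is

$$J_f\,(\slashed p_1-m_0)+\int_0^1dx\,J_{f\gamma}^\rho(x)\,\gamma_\rho=0.\tag{2.5}$$

We multiply by $P$ from the right and use $\slashed p_1P=p_1^+\slashed n$ and $\slashed{\mathcal A}P=P\slashed{\mathcal A}_\perp$. With $\langle\phi\rangle=\int_0^1dx\,\phi(x)$, this gives

$$Z+2Y=\frac{m_0}{m}Z+\langle\phi\rangle.\tag{2.6}$$

Thus $\phi$ is the only independent jet function at $\mathcal O(\lambda)$. The one-loop results of ref. [3], with the colour factor restored, are

$$\phi=aC_FN(2-2\epsilon)x^{1-2\epsilon},\qquad Y=-\frac{aC_FN}{1-2\epsilon},\qquad \frac{m_0}m=1-aC_FN\frac{3-2\epsilon}{1-2\epsilon},\tag{2.7}$$

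where $N=\Gamma(\epsilon)e^{\epsilon\gamma_E}(\mu^2/m^2)^\epsilon$. They satisfy eq. (2.6).

The same argument gives an unintegrated relation at $\mathcal O(\lambda^2)$. We insert $\mathcal A_\perp^\rho(\xi\bar n)$ next to the field equation and multiply by $\slashed{\bar n}$. With $\bar x=1-x$ and transverse $\rho,\sigma$, we find

$$\bar x\,p_1^+J_{f\gamma}^\rho\,\slashed n\slashed{\bar n}=\left[m_0J_{f\gamma}^\rho+J_{f\partial\gamma}^{\rho\sigma}\gamma_\sigma-\int dx'\,J_{f\gamma\gamma}^{\sigma\rho}(x',x)\,\gamma_\sigma\right]\slashed{\bar n}.\tag{2.8}$$

For $x<1$ the NLP transverse part of $J_{f\gamma}$ is therefore fixed by the other jet functions. For the one-loop functions of ref. [3], both sides equal $aNm^2\frac{\epsilon}{1-\epsilon}\,\bar x\,x^{1-2\epsilon}\,\bar u_n\gamma_\perp^\rho\slashed{\bar n}$.

### 2.3 Factorization at order $\lambda$

After the small spinor components are eliminated, one power of $\lambda$ can come from a mass, a transverse derivative or one extra transverse boson [2,13]. The total transverse momentum of each jet vanishes in the centre-of-mass frame, so the derivative drops out. A soft correction of this order carries a transverse vector index and averages to zero. Leading soft bosons see only the total charge of a jet, so the soft factor $S$ is the same as at LP. Since the two jets contribute equally, we have

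$$G_M=C\,Z^2S,\qquad G_E=\left[C_m\frac{m_0}{m}Z+2\int_0^1dx\,C_B(x)\,\phi(x)\right]ZS.\tag{2.9}$$

The hard coefficients are computed in the massless theory. Ultra-collinear regions cancel in the sum of diagrams at two loops [4], and their role at higher orders is discussed in ref. [19].

At tree level the hard functions are $\gamma^\mu$ and $\gamma^\mu\hat{\slashed p}_1\gamma_\perp^\rho/\hat s$ [3]. The second does not depend on $x$. Contracting them with eq. (2.4) gives

$$Z\,\bar u_n\gamma_\perp^\mu v_{\bar n}+\frac{2m}{\hat s}\Big[(Z+2Y)\,\hat p_2^\mu-\langle\phi\rangle\,\hat p_1^\mu\Big]\bar u_nv_{\bar n}.\tag{2.10}$$

The flip term of the other jet follows from $\hat p_1\leftrightarrow-\hat p_2$. Hence $G_E=Z(Z+2Y+\langle\phi\rangle)$ for tree-level hard functions, and eq. (2.6) gives $C=C_m=C_B=1$ at this order.

The soft factor cancels in $R$. So do the rapidity divergences from massive fermion loops, because $\phi$ and $Z$ cancel theirs against the same $S$. We therefore define

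$$\varphi(x)=2\phi(x)/Z.$$

An endpoint divergence would obstruct renormalization, as it does in other subleading-power problems [20]. Power counting excludes one here:

- For $x\to0$, $\varphi$ vanishes like $x$ up to logarithms, because a soft boson does not flip a spin. The coefficient $C_B$ is at most eikonal, of order $1/x$.
- For $\bar x\to0$, $\varphi$ grows at most logarithmically. A pole $1/\bar x$ in $C_B$ would describe emission of the soft fermion from the opposite jet. Its residue would contain the amplitude for the current to create two gauge bosons, which vanishes by charge conjugation. The same fact removes the exchange of a single soft fermion between the jets.

App. A proves this behaviour of $\varphi$ for every iteration of the one-loop kernel. We can now renormalize under the integral:

$$R=c_m(Q,\mu)\,r(\mu)+\int_0^1dx\,c(x,Q,\mu)\,\varphi(x,\mu),\qquad r(\mu)=\frac{\bar m(\mu)}{m},\tag{2.11}$$

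where $c_m$ and $c$ are both $1+\mathcal O(a)$.

The coefficients depend on $Q/\mu$, while $r$ and $\varphi$ depend on $m/\mu$. The anomalous dimensions are common to both sets, so they can depend on $\mu$ only through the coupling. Each loop therefore adds at most one logarithm to $R$.

## 3 One-loop evolution

### 3.1 The kernel

We use light-front perturbation theory [18] in the gauge $A^+=0$, with total plus momentum equal to one. For an external helicity $+\frac12$, the function $\phi$ selects a boson of helicity $+1$ and a fermion of helicity $-\frac12$. In terms of the wave function of this pair,

$$\phi(x)\propto g\,x^{-1/2}\int d^2k\,\psi(x,k).$$

Its scale dependence comes from self-energies and from the $1/k^2$ tail of $\psi$.

The one-particle state feeds this tail through the helicity-flip vertex, which is proportional to the Lagrangian mass. The pole of eq. (2.7) gives its contribution to $d\varphi/d\ln\mu^2$ as $4aC_F\,x\,r$.

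The two-particle state feeds the tail through

$$\psi(x,k)\simeq-\frac{x\bar x}{k^2}\int\frac{dy\,d^2l}{16\pi^3}\,\frac{V(x,y)}{\sqrt{x\bar xy\bar y}}\,\psi(y,l).\tag{3.1}$$

Here $V$ is the massless tree-level transition from boson momentum $(y,0)$ to $(x,k)$. If we write $V=2g^2\sqrt{\bar y/\bar x}\;v(x,y)$, this term contributes $-2a\int dy\,v(x,y)\varphi(y)$ to the evolution.

We need one vertex rule. A parton that keeps its helicity $h$, while emitting a boson with helicity $\sigma$, fraction $z$ and relative transverse momentum $\kappa$, gives

$$2g\,\mathbf T\;\kappa\cdot\varepsilon_\sigma^*\;z^{-1}(1-z)^{-h\sigma}.\tag{3.2}$$

By "denominator" we mean below the energy denominator times the plus momentum of the exchanged line. There are three contributions.

**Fermion in the $s$-channel.** The propagating term is the one-particle state already counted. The instantaneous term gives $V=2g^2C_F\sqrt{\bar x\bar y}$, so that $v=C_F\bar x$.

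**Fermion in the $u$-channel.** The exchanged fraction is $w=1-x-y$, and the colour factor is $C_F-C_A/2$. The instantaneous term vanishes by helicity conservation. The two vertices give $2g^2k^2(w/x)\sqrt{\bar y/\bar x}$. The denominator is $-k^2\bar y/x$ for $w>0$ and $-k^2y/\bar x$ for $w<0$. Using $w=\bar x\bar y-xy$, we find $v=(C_F-C_A/2)(K-\bar x)$ with

$$K(x,y)=\theta(1-x-y)\,\frac{xy}{\bar y}+\theta(x+y-1)\,\bar x\left(2-\frac{\bar x\bar y}{xy}\right).\tag{3.3}$$

**Gluon in the $t$-channel.** The colour factor is $-C_A/2$. The vertices, summed over the exchanged helicity, give

$$\frac{2g^2k^2\,y\bar y}{(x-y)^2}\left[\frac xy\sqrt{\frac{\bar x}{\bar y}}+\frac yx\sqrt{\frac{\bar y}{\bar x}}\right].$$

The denominator is $-k^2\bar y/\bar x$ for $x>y$ and $-k^2y/x$ for $x<y$. The instantaneous term $2g^2\sqrt{\bar x\bar y}\,(x+y)/(x-y)^2$ cancels the double pole. What remains is $v=-\frac12C_AT$, with

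$$T(x,y)=\theta(y-x)\left[\frac1{y-x}+1-\frac{\bar x}y\right]+\theta(x-y)\left[\frac{\bar x}{\bar y(x-y)}+\frac{\bar x}{\bar y}-\frac{\bar x}x\right].\tag{3.4}$$

It remains to add the self-energies. With a lower cutoff $\delta$ on the plus momentum of internal bosons, the fermion and boson lines contribute

$$-aC_F\left[2\ln\frac{\bar x}\delta-\frac32\right],\qquad -a\left[2C_A\ln\frac x\delta-\frac{\beta_0}2\right].\tag{3.5}$$

The running of the factor $g$ in $\phi$ cancels the $\beta_0$ term. Dividing by $Z$ subtracts the first expression at $\bar x=1$. Collecting all terms, we obtain

$$\frac{dr}{d\ln\mu^2}=-3aC_F\,r,\qquad\frac{d\varphi}{d\ln\mu^2}=a\big[4C_F\,x\,r-\mathcal H\varphi\big],\tag{3.6}$$

where

$$\mathcal H=b\,\mathcal K_1+C_A\,\mathcal K_2,\qquad b=2C_F-C_A,\tag{3.7}$$

$$\begin{aligned}(\mathcal K_1\varphi)(x)&=\varphi(x)\ln\bar x+\int_0^1dy\,K(x,y)\,\varphi(y),\\(\mathcal K_2\varphi)(x)&=\lim_{\delta\to0}\left[\varphi(x)\ln\frac{x^2\bar x}{\delta^2}+\int_{|x-y|>\delta}dy\,\big(\bar x-T(x,y)\big)\varphi(y)\right].\end{aligned}\tag{3.8}$$

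The limit exists because $T\simeq1/|x-y|$ near $y=x$.

### 3.2 Two identities

Direct integration of eqs. (3.3) and (3.4) gives, for $\delta\to0$,

$$\begin{aligned}\int dx\,K&=1+\frac{\bar y}y\ln\bar y,&\qquad\int dy\,K\,y&=-x\ln x,\\\int dx\,T&=\ln\frac{y^2\bar y}{\delta^2}-\frac12,&\int dy\,T\,y&=x\ln\frac{x\bar x^2}{\delta^2}+\frac{\bar x}2.\end{aligned}\tag{3.9}$$

We define $\omega(x)=x^{-1}\ln\bar x$ and $\ell(x)=\ln(\bar x/x)$. The left column then gives $\langle\mathcal K_1\varphi\rangle=\langle(1+\omega)\varphi\rangle$ and $\langle\mathcal K_2\varphi\rangle=\langle\varphi\rangle$. The right column gives $\mathcal K_1x=-\mathcal K_2x=x\ell$. Therefore

$$\langle\mathcal H\varphi\rangle=2C_F\langle\varphi\rangle+b\,\langle\omega\varphi\rangle,\qquad\mathcal Hx=2(C_F-C_A)\,x\,\ell.\tag{3.10}$$

The first identity describes how $\mathcal H$ acts on the tree-level hard function. The second describes how it acts on the source term.

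## 4 All-order results

### 4.1 Resummation

At $\mu=m$ we have $r=1+\mathcal O(a)$ and $\varphi=\mathcal O(a)$, with no large logarithms. At $\mu=Q$ the same holds for the hard coefficients. Corrections to these boundary values, and higher-loop kernels, contribute only at order $a^nL^k$ with $k<n$.

We introduce the evolution variable

$$t=\int_{m^2}^{Q^2}\frac{d\mu^2}{\mu^2}\,a(\mu)=\frac1{\beta_0}\ln\big(1+\beta_0\,a(m)L\big).$$

The solution of eq. (3.6) is $r=e^{-3C_Ft}$ and

$$\begin{aligned}\varphi(x,Q)&=4C_F\int_0^tdt'\,e^{-3C_F(t-t')}\,e^{-t'\mathcal H}x\\&=4C_F\,x\,t-2C_F\,x\big[3C_F+2(C_F-C_A)\ell\big]t^2+\dots\end{aligned}\tag{4.1}$$

This gives the leading logarithms of the unintegrated jet function at every order. Inserting it into $R=r+\langle\varphi\rangle$ yields eq. (1.2). Equivalently,

$$\frac{dR}{dt}=-3C_FR+4C_FM(t),\qquad R(0)=1,\qquad M(t)=\langle e^{-t\mathcal H}x\rangle.\tag{4.2}$$

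### 4.2 Closed forms

In the planar limit $b=0$. The first identity in eq. (3.10) then gives $M=\frac12e^{-2C_Ft}$, so that

$$\frac{G_E}{G_M}=2\left(\frac{\alpha_s(Q)}{\alpha_s(m)}\right)^{N_c/\beta_0}-\left(\frac{\alpha_s(Q)}{\alpha_s(m)}\right)^{3N_c/2\beta_0}.\tag{4.3}$$

A similar large-$N_c$ simplification is known for twist-three parton distributions [21].

For a fermion in the adjoint representation, $C_A=C_F$. The second identity gives $M=\frac12$, and hence

$$R=\tfrac23+\tfrac13\,e^{-3C_Ft}.\tag{4.4}$$

### 4.3 Expansion to four loops

For general colour factors we write $R=\sum_nR_nt^n/n!$ and $M_n=\langle\mathcal H^nx\rangle$. Eqs. (4.2) and (3.10) give the recursion

$$R_{n+1}=-3C_FR_n+4C_F(-1)^nM_n,\qquad M_{n+1}=2C_FM_n+b\,\langle\omega\,\mathcal H^nx\rangle.\tag{4.5}$$

We set $\Delta=C_F-C_A$. Using $\langle\omega x\rangle=-1$, $\langle\omega x\ell\rangle=\zeta_2$ and the integrals of app. B, we find

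$$\begin{aligned}M_0&=\tfrac12,\qquad M_1=-\Delta,\qquad M_2=2\Delta(b\zeta_2-C_F),\\M_3&=-4C_F^2\Delta+2b\Delta\big[C_F(6\zeta_3-8\zeta_2-1)+C_A(7\zeta_2-2\zeta_3)\big].\end{aligned}\tag{4.6}$$

It follows that

$$\begin{aligned}R_1&=-C_F,\qquad R_2=7C_F^2-4C_FC_A,\\R_3&=-29C_F^3+20C_F^2C_A+8\zeta_2\,C_F\,b\Delta,\\R_4&=103C_F^4-76C_F^3C_A-8C_F\,b\Delta\big[C_F(6\zeta_3-5\zeta_2-1)+C_A(7\zeta_2-2\zeta_3)\big].\end{aligned}\tag{4.7}$$

These reduce to the expansions of eqs. (4.3) and (4.4) for $b=0$ and $\Delta=0$ respectively.

We now write $F_2/F_1=(m^2/Q^2)\sum_{n,k}\rho_{nk}\,a^nL^k$ with $a=a(m)$. Expanding $t$ in $aL$ gives

$$\begin{aligned}\rho_{11}&=4C_F,\qquad\rho_{22}=-2R_2-2\beta_0C_F,\\\rho_{33}&=-\tfrac23R_3+2\beta_0R_2+\tfrac43\beta_0^2C_F,\\\rho_{44}&=-\tfrac16R_4+\beta_0R_3-\tfrac{11}6\beta_0^2R_2-\beta_0^3C_F.\end{aligned}\tag{4.8}$$

For the electron, with $n_f=1$ and $u=\alpha L/4\pi$, this becomes

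$$\frac{F_2}{F_1}=\frac{m^2}{Q^2}\left[4u-\frac{34}3u^2+\left(\frac{82}{27}-\frac{32}3\zeta_2\right)u^3+\left(16\zeta_3-\frac{104}3\zeta_2-\frac{29}{18}\right)u^4+\dots\right].\tag{4.9}$$

The coefficient $\rho_{44}$ and all higher ones are predictions. Together with lower-order results, eq. (4.8) fixes the terms $L^7$ to $L^4$ of the infrared-subtracted four-loop form factor $F_2$.

### 4.4 Convergence in QED

In QED $\mathcal H=2\mathcal K_1$. The function $\eta_t=e^{-t\mathcal H}x$ then obeys

$$\eta_t(x)=x\,\bar x^{-2t}-2\int_0^tdt'\,\bar x^{-2(t-t')}\,(K\eta_{t'})(x).\tag{4.10}$$

Eq. (3.3) shows that $0\le K(x,y)\le2\bar x$. In the $L^1$ norm we therefore have $\|\bar x^{-2\tau}K\eta\|\le2\|\eta\|$ for complex $\tau$ with $|\tau|\le\frac12$. The iteration of eq. (4.10) thus converges uniformly on compact subsets of $|t|<\frac12$, and $M(t)$ is analytic there.

For real $0\le t<\frac12$ the same bound gives

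$$\|\eta_t\|\le\frac1{1-2t}+4\int_0^tdt'\,\|\eta_{t'}\|.$$

By Gronwall's inequality, the second term of eq. (4.10) has norm $\mathcal O(\ln(1-2t))$ as $t\to\frac12$. The first term integrates to $1/[(1-2t)(2-2t)]$. Inserting this into eq. (4.2), we find

$$R=-2\ln(1-2t)+\mathcal O(1),\qquad t\to\tfrac12.\tag{4.11}$$

The radius of convergence in $t$ is therefore exactly $\frac12$.

The singularity comes from the soft-fermion endpoint and signals the breakdown of the power expansion. A related effect occurs for meson distribution amplitudes with QED corrections [22]. For one flavour it requires $\alpha(Q)/\alpha(m)=e^{2/3}$, far beyond any physical energy.

## 5 Comparison with fixed-order results

### 5.1 Verifying the collinear region at two loops

Refs. [3,4] use one-particle-irreducible QED diagrams at $p_1^2=m_0^2$, so in this subsection $m=m_0$. We mark these quantities with a hat.

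For such diagrams the field equation has a contact term, which is the inverse propagator $\slashed p_1-m_0+\Sigma(p_1)$. We write $\Sigma=\sigma m_0$ at $\slashed p_1=m_0$. Eq. (2.6) then becomes $\langle\hat\phi\rangle=2\hat Y-\sigma$.

When all loops are collinear to $p_1$, the amplitude is eq. (2.10) plus the tree-level flip of the antifermion, $-2m\hat Z\hat p_1^\mu\,\bar u_nv_{\bar n}/\hat s$. The projection onto $G_E$ averages the coefficients of $\hat p_2$ and $-\hat p_1$. Hence $G_E-G_M=\hat Y+\frac12\langle\hat\phi\rangle$, and at any loop order

$$F_2\big|_{c\cdots c}=\frac{m^2}{\hat s}\,\big(8\hat Y-2\sigma\big).\tag{5.1}$$

This region is thus fixed by $J_f$ and the self-energy, and the multi-loop calculation of $J_{f\gamma}$ is not needed for it.

We test eq. (5.1) at two loops, with $\mu=m$ and $n_l$ massless flavours. Sec. 4.3.1 of ref. [3] gives

$$\begin{aligned}\hat Y^{(2)}={}&\frac1{2\epsilon^3}-\frac7{3\epsilon^2}+\frac1\epsilon\left(\frac{10}9-\frac52\zeta_2\right)+\frac{398}{27}-27\zeta_2-\frac{46}3\zeta_3+24\zeta_2\ln2\\&+n_l\left(\frac2{3\epsilon^2}+\frac{28}{9\epsilon}+\frac{308}{27}+\frac{10}3\zeta_2\right).\end{aligned}\tag{5.2}$$

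The self-energy follows from the on-shell mass renormalization constant [23], written in terms of the bare coupling as $1+a\sigma^{(1)}+a^2z^{(2)}$. At one loop $\partial\Sigma/\partial\slashed p=-a\sigma^{(1)}$ and $\sigma^{(1)}\propto m_0^{-2\epsilon}$. The pole condition therefore gives $\sigma^{(2)}=z^{(2)}-2(1-\epsilon)(\sigma^{(1)})^2$, that is,

$$\begin{aligned}\sigma^{(2)}={}&-\frac{23}{2\epsilon^2}-\frac{47}{4\epsilon}-\frac{165}8-\frac{115}2\zeta_2-12\zeta_3+48\zeta_2\ln2\\&+n_l\left(\frac2{\epsilon^2}+\frac7\epsilon+\frac{45}2+10\zeta_2\right).\end{aligned}\tag{5.3}$$

Eq. (5.1) then yields

$$\begin{aligned}\frac{\hat s}{m^2}F_2^{(2)}\Big|_{cc}={}&\frac4{\epsilon^3}+\frac{13}{3\epsilon^2}+\frac1\epsilon\left(\frac{583}{18}-20\zeta_2\right)+\frac{17191}{108}-101\zeta_2-\frac{296}3\zeta_3+96\zeta_2\ln2\\&+n_l\left(\frac4{3\epsilon^2}+\frac{98}{9\epsilon}+\frac{1249}{27}+\frac{20}3\zeta_2\right).\end{aligned}\tag{5.4}$$

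Ten of these twelve coefficients agree with the direct calculation in sec. 4.3.2 of the March 2025 arXiv version of ref. [3]. The other two are printed there as $4/(3\epsilon^3)$ and $92\zeta_2\ln2$, which we believe are misprints. The triple pole in particular is fixed by eq. (5.2) alone, since $\sigma^{(2)}$ has none.

### 5.2 Verifying the logarithms at two and three loops

At two loops, the $\epsilon^0L^2$ coefficient of $(Q^2/m^2)F_2$ is $34C_F^2+\frac23C_FC_A+\frac83C_FT_Fn_f$ [7]. The product of the one-loop form factors, including its $\epsilon/\epsilon$ terms, accounts for $48C_F^2$. The difference is

$$\rho_{22}=-14C_F^2+\tfrac23C_FC_A+\tfrac83C_FT_Fn_f,$$

in agreement with eq. (4.8).

At three loops we compare with ref. [8]. It gives the form factors $F_i^f$ after minimal subtraction of the infrared poles, which leaves $F_2/F_1$ unchanged. From the two-loop results of ref. [7] we extract

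$$\begin{aligned}F_1^f&=1+aC_F(-L^2+3L+\dots)+a^2\Big[\tfrac12C_F^2L^4+\big(\tfrac13\beta_0-3C_F\big)C_FL^3+f_{22}L^2+\dots\Big],\\f_{22}&=C_F^2\big(\tfrac{17}2-2\zeta_2\big)+C_FC_A\big(2\zeta_2-\tfrac{233}{18}\big)+\tfrac{38}9C_FT_Fn_f,\\\rho_{21}&=C_F^2(32\zeta_2-14)+\tfrac{346}9C_FC_A-\tfrac{200}9C_FT_Fn_f.\end{aligned}\tag{5.5}$$

The $a^3L^3$ coefficient of $(Q^2/m^2)F_2^f$ is then $\rho_{33}+C_F(3\rho_{22}-\rho_{21}+4f_{22})$. Ref. [8] expands in $\alpha_s/\pi$ and $l_s=-L$, so we multiply by $-1/64$. The comparison is as follows, with $n_h$ counting the massive flavour.

| Colour factor | From eq. (4.8) | Ref. [8], eq. (36) |
|---|---|---|
| $C_F^3$ | $\frac{19}{24}\zeta_2-\frac{19}{48}=0.906406$ | $0.90641$ |
| $C_F^2C_A$ | $\frac{113}{144}-\frac38\zeta_2=0.167872$ | $0.16787$ |
| $C_FC_A^2$ | $\frac{77}{432}+\frac1{12}\zeta_2=0.315319$ | $0.31532$ |
| $C_F^2T_Fn_h$ | $-\frac49$ | $-0.44444$ |
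| $C_FC_AT_Fn_h$ | $\frac1{27}$ | $0.037037$ |

All printed digits agree, and no three-loop input enters our column. The higher logarithms,

$$2C_F^3L^5+\left(2C_F^3+\tfrac{38}9C_F^2C_A-\tfrac{40}9C_F^2T_Fn_f\right)L^4,$$

agree as well. So do the $L^3$ terms proportional to $C_FC_AT_Fn_l$, $C_FT_F^2n_l^2$ and $C_FT_F^2n_ln_h$ in ref. [7].

The first three rows of the table test both kernels, their mixing with the mass, and the absence of endpoint contributions.

## 6 Conclusions

We have extended the $\mathcal O(\lambda)$ part of the two-loop QED factorization of ref. [3] to a renormalized, all-order formula in QED and QCD. The field equation leaves a single jet function at this power, and it fixes the purely collinear region of $F_2$ in terms of $J_f$ and the self-energy.

The evolution of this jet function resums the leading logarithms of $F_2/F_1$, which the double-logarithmic approximation misses beyond one loop. The result agrees with the three-loop calculation and predicts the leading logarithm at every higher order.

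The next tower, $a^nL^{n-1}$, requires the two-loop version of eq. (3.6). The $\mathcal O(\lambda^2)$ term of $F_1$ is harder, because the exchange of a soft fermion pair produces endpoint divergences there [12]. The relation (2.8) reduces the number of jet functions that such an analysis would have to evolve.

## A Endpoint behaviour

We write $\varphi=xh$. Using $\mathcal K_2x=-x\ell$, the cutoff can be removed from eq. (3.8):

$$\begin{aligned}\frac{\mathcal K_1(xh)}x={}&h\ln\bar x+\int_0^{\bar x}dy\,\frac{y^2}{\bar y}h(y)+\frac{\bar x}x\int_{\bar x}^1dy\left(2y-\frac{\bar x\bar y}x\right)h(y),\\\frac{\mathcal K_2(xh)}x={}&-\ell h+\int_x^1dy\left[\frac1{y-x}+1+y\right]\big(h(x)-h(y)\big)\\&+\int_0^xdy\left[\frac1{x-y}-\frac1{\bar y}-\frac{\bar x}x\Big(1+y+\frac yx\Big)\right]\big(h(x)-h(y)\big).\end{aligned}\tag{A.1}$$

Let $\mathcal C_N$ be the class of functions $h$ that are $\mathcal O((1+|\ell|)^N)$, together with all their derivatives with respect to $\ell$. We show that both operations in eq. (A.1) map $\mathcal C_N$ into $\mathcal C_{N+1}$. This is clear for the multiplicative terms.

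In the integrals we change variables to $\tau=\ell(y)+\ell(x)$ for $\mathcal K_1$, and to $\tau=\ell(y)-\ell(x)$ for $\mathcal K_2$. Each integral then runs over a half-line, with $|dy|=y\bar y\,|d\tau|$.

The singular weights become $(\bar y/\bar x)/(1-e^{-|\tau|})$ for $y>x$ and $(y/x)/(1-e^{-|\tau|})$ for $y<x$. Their poles at $\tau=0$ are cancelled by $h(x)-h(y)$. Apart from these poles, every weight is bounded by a constant times one of $y^3$, $\bar y/x$, $\bar y/\bar x$ and $y/x$, taken in the order of the four integrals. On its range of integration, each of these is at most $\min(1,2e^{|\ell|-|\tau|})$.

Derivatives with respect to $\ell$ at fixed $\tau$ multiply each term by a bounded polynomial in $x$ and $y$, so they obey the same bounds. The $\tau$ integral therefore adds at most one power of $1+|\ell|$, as claimed.

Starting from $h=1$, we conclude that $\mathcal H^nx=\mathcal O\big(x(1+|\ell|)^n\big)$. All integrals in eq. (4.5) thus converge in four dimensions.

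## B Four-loop integrals

We define

$$I_0=\int_0^xdy\,\ell(y)=-x\ln x-\bar x\ln\bar x,$$

$$U=\frac x2+\frac1x\int_0^xdy\,y\,\ell(y)=-\frac{\bar x}2-\frac{1-x^2}{2x}\ln\bar x-\frac x2\ln x,$$

and set $h=\ell$ in eq. (A.1).

In $\mathcal K_1$ the substitution $y\to\bar y$ leaves one further integral,

$$\int_x^1\frac{dy}y\,\ell(y)={\rm Li}_2(x)-\zeta_2+\tfrac12\ln^2x.$$

In $\mathcal K_2$, the weights $1/(y-x)$, $1/(x-y)$ and $1/\bar y$ give respectively

$$\zeta_2-{\rm Li}_2(-\bar x/x),\qquad {\rm Li}_2(-x/\bar x)-\zeta_2,\qquad {\rm Li}_2(-x/\bar x).$$

Adding the polynomial weights, we obtain

$$\begin{aligned}\mathcal K_1(x\ell)&=x\Big[\ln^2\bar x-\tfrac12\ln^2x+{\rm Li}_2(\bar x)\Big]-2I_0+U,\\\mathcal K_2(x\ell)&=x\Big[-\ell^2+\tfrac12\ln^2x+{\rm Li}_2(\bar x)\Big]+I_0+U.\end{aligned}\tag{B.1}$$

These integrate to $\zeta_2-\frac12$ and $-\frac12$, as the identities of sec. 3.2 require.

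The moments needed for $M_3$ are

$$\begin{gathered}\langle\ln^3\bar x\rangle=-6,\qquad\langle\ln\bar x\ln^2x\rangle=\langle\ln^2\bar x\ln x\rangle=2\zeta_2+2\zeta_3-6,\\\langle\ln\bar x\,{\rm Li}_2(\bar x)\rangle=3-2\zeta_2,\qquad\langle\omega I_0\rangle=\zeta_2-2\zeta_3,\qquad\langle\omega U\rangle=-\tfrac12.\end{gathered}$$

They give

$$\langle\omega\,\mathcal K_1(x\ell)\rangle=3\zeta_3-5\zeta_2-\tfrac12,\qquad\langle\omega\,\mathcal K_2(x\ell)\rangle=\zeta_3+2\zeta_2-\tfrac12.\tag{B.2}$$

Inserting these into eq. (4.5), with $\mathcal H^2x=2\Delta\,\mathcal H(x\ell)$, yields $M_3$ in eq. (4.6).
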